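\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cM}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Round discs and $\Mb_{0,n}$]
{Round Discs and Canonical Two-Forms on $\Mb_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every class in $H^2(\Mb_{0,n},\RR)$ a closed $(1,1)$-current
with continuous potentials, by integrating over the round discs of the
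Riemann sphere. The construction is linear in the class. It commutes with
relabeling, with forgetting points and with restriction to the boundary,
and it is the only natural construction that is local with respect to round
discs. The currents are given by a closed formula in the angles of plane
triangles. They are semipositive on an explicit polyhedral cone of full
dimension that contains the Weil--Petersson class, and they compute all
intersection numbers of divisors.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

In \cite{Hu}, Hu realized the moduli space $\Mb_{0,n}$ of stable pointed
rational curves as a space of stable polygons. His aim was to read off
symplectic forms from elementary geometric data, with as many parameters
as the second Betti number, and to use them to study the K\"ahler cone. He
expected the Weil--Petersson class to occur in his family, and he recorded
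a suggestion of Thurston that polyhedra might be used in place of
polygons. The forms of \cite{Hu} come from symplectic blowups. They depend
on choices, and only their classes are well defined.

\smallskip
This leads to the following question:
{\sl does elementary geometry single out an actual form in every class of
$H^2(\Mb_{0,n},\RR)$, coherently for all $n$?}

\smallskip
We show that it does, and that under one locality condition there is
exactly one way to make the choice.

\smallskip
We label the points by a finite set $N$, and write $\cM_N\subset\Mb_N$ for
the spaces of smooth and of stable curves. A configuration in $\cM_N$ is
{\it generic} if no four of its points lie on a circle. A subset of $N$ is
{\it round} for the configuration if it is cut out by a round disc whose
boundary avoids the points. A {\it split function} is a function
$f\colon 2^N\to\RR$ with $f(\emptyset)=0$ and $f(S)=f(N\setminus S)$.
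Every class in $H^2(\Mb_N,\RR)$ has the form
$$D(f)=\sum_{a\in N}f(a)\,\psi_a-\sum f(S)\,\Delta_S ,$$
where the second sum runs over the boundary divisors.

\begin{thm}[\S\S 3, 4 and 6]\label{main1}
For $D\in H^2(\Mb_N,\RR)$ there is a closed real $(1,1)$-current
$\Omega_D$ in the class $D$, with continuous local potentials, such that:
\begin{enumerate}
\item $\Omega_D$ is linear in $D$;
\item $\Omega$ commutes with relabeling and with pullback by forgetful maps;
\item $\Omega$ commutes with restriction to boundary divisors;
\item if $f$ vanishes on all round subsets of a generic configuration $z$,
then $\Omega_{D(f)}$ vanishes near $z$.
\end{enumerate}
On $\cM_N$ the current $\Omega_D$ is a form with locally bounded
coefficients. Conversely, suppose that real $(1,1)$-forms $\Omega'_D$ with
locally integrable coefficients are given on the spaces $\cM_N$, that they
satisfy {\rm (1), (2), (4)}, and that $\int\Omega'_D=\deg D$ when $|N|=4$.
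Then $\Omega'_D=\Omega_D$ on every $\cM_N$.
\end{thm}

To write the forms down, choose a {\it root} $o\in N$, send it to $\infty$,
and put $W=N\setminus\{o\}$. A triple $T\subset W$ spans a plane triangle.
If $\alpha$ and $\beta$ are two of its angles, set
$$\eta_T=\pm\frac1{\pi^2}\,d\alpha\wedge d\beta ,$$
with the sign that makes $\eta_T$ semipositive. Let $U_T\subset W$ be the
set of points inside the circumcircle of the triangle. For $U$ disjoint
from $T$, the {\it third difference} of $f$ is
$$\partial_Tf(U)=\sum_{A\subset T}(-1)^{3-|A|}f(U\cup A).$$

\begin{thm}[\S\S 5 and 7]\label{main2}
On the generic configurations,
$$\Omega_{D(f)}=\sum_{T\subset W,\ |T|=3}\partial_Tf(U_T)\,\eta_T .$$
For any classes $D_1,\dots,D_{n-3}$, where $n=|N|$,
$$D_1\cdots D_{n-3}=\int_{\cM_N}\Omega_{D_1}\wedge\dots\wedge\Omega_{D_{n-3}},$$
and the integral converges absolutely.
\end{thm}

Let $\cK_o$ be the set of classes $D(f)$ such that $\partial_Tf(U)\ge0$ for
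all triples $T\subset W$ and all $U\subset W\setminus T$, and let
$\cK=\sum_{o\in N}\cK_o$.

\begin{thm}[\S 7]\label{main3}
The cone $\cK$ is polyhedral and of full dimension, and $\Omega_D\ge0$ for
$D\in\cK$. If $D$ is in the interior of $\cK$, then $D$ is a K\"ahler class
and $\Omega_D$ is a K\"ahler form on the generic configurations. The
Weil--Petersson class belongs to $\cK$, and its form is K\"ahler on the
generic configurations too. For $n=5$, $\cK$ is the whole nef cone.
\end{thm}

These results fall short of the goal of \cite{Hu}: we do not determine the
K\"ahler cone. Its natural candidate description is the F-conjecture
(\cite{KM}, \cite{GKM}). This holds for $n\le8$ (\cite{KM}, \cite{FM}) and
fails for very large $n$ \cite{Al}, and we do not narrow the gap. What we
offer is the system of forms, and we claim no novelty for the nefness of
the classes in $\cK$. The forms are not smooth everywhere. Moreover, a nef
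class need not have a semipositive form once $n=6$ (Example \ref{hexagon}).

\smallskip
The paper is arranged as follows. Section 2 shows that, on the round
subsets of a generic configuration, every set function agrees with a cubic
polynomial. Section 3 constructs the potentials. Section 4 proves that the
currents do not depend on the root and establishes their functorial
properties. The angle formula is proved in Section 5 and uniqueness in
Section 6. The last section treats positivity.

\smallskip
The closest earlier work is that of David and Eynard \cite{DE}. They
introduced the sum of the forms $\eta_T$ over the Delaunay triangles, in
the setting of Rivin's ideal polyhedra \cite{Ri}. Charbonnier, David and
Eynard \cite{CDE} identified this sum with a multiple of the
Weil--Petersson form. It is the member of our family that belongs to the
class $\kappa$. The potential of a single triangle is a variant of the
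function used in \cite{BPS}. Piecewise defined forms in the classes
$\psi_a$, of a different origin, appear in Kontsevich's work \cite{Ko}.
Lemma \ref{cubic} is a case of the theory of Varchenko and Gelfand
\cite{VG}, and its use to reduce an integral to triples follows the
inclusion--exclusion formulas for balls in \cite{Ed}.

\section{Divisor classes and round subsets}

\begin{say}\label{classes}
By Keel \cite{Ke}, the map $f\mapsto D(f)$ is onto $H^2(\Mb_N,\RR)$. Its
kernel is spanned by the functions $f_{ab}$, where $f_{ab}(S)$ is $1$ if
$S$ separates $a$ from $b$ and $0$ otherwise.

Fix a root $o$. For $S\subset W$ put
$$m(S)=f(S)-\sum_{a\in S}f(a).$$
Then $m$ vanishes on the empty set and on singletons, and it has the same
third differences as $f$. Subtracting $\sum_{a\in W}f(a)f_{ao}$ from $f$,
we get
$$D(f)=m(W)\,\psi_o-\sum_{S\subsetneq W,\ |S|\ge2}m(S)\,\Delta_S .$$
For $T\subset W$, let $u_T(S)$ be $1$ if $T\subset S$ and $0$ otherwise.
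The $u_T$ form a basis of the functions on $2^W$, so there is a unique
expansion $m=\sum_{|T|\ge2}c_Tu_T$.
\end{say}

\begin{say}\label{kapranov}
For $T\subset W$ with $|T|\ge3$, let $\PP_T$ be the space of lines in
$\CC^T/\CC(1,\dots,1)$. Forgetting the points outside $T\cup\{o\}$ and
applying Kapranov's morphism \cite{Ka} gives
$$p_T\colon\Mb_N\longrightarrow\PP_T .$$
To evaluate $p_T$ at a stable curve, take the component on which the paths
from $o$ to the points of $T$ first diverge. Put the direction of $o$ at
$\infty$, and record the positions of the directions of the points of $T$.
The pullback of the hyperplane class is
$$H_T=\psi_o-\sum_{T\subset S\subsetneq W}\Delta_S .$$
This is the class with $m=u_T$. By \ref{classes}, the $H_T$ with $|T|\ge3$
form a basis of $H^2(\Mb_N,\RR)$, and $D(f)=\sum_{|T|\ge3}c_TH_T$.
\end{say}

\begin{lem}\label{cubic}
Let $z$ be generic, with $z_o=\infty$. There are unique numbers $b_T$ such
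that
$$m(S)=\sum_{|T|=2,3}b_T\,u_T(S)\qquad\text{for all round }S\subset W .$$
They are locally constant in $z$, and $b_T=\partial_Tf(U_T)$ when $|T|=3$.
\end{lem}

\begin{proof}
Consider on $\CC\times\RR$ the affine functions
$$\ell_a(y,s)=|z_a|^2-2\re(z_a\bar y)+s,\qquad a\in W .$$
The point $z_a$ lies in the open disc of center $y$ and radius $\rho$ if and
only if $\ell_a(y,|y|^2-\rho^2)<0$. When $s\ge|y|^2$, no $\ell_a$ is
negative. So the round subsets of $W$ correspond to the chambers of the
arrangement of planes $\ell_a=0$. As $z$ is generic, any three of the planes
meet in a single point and no four meet. Hence there are
$\sum_{j\le3}\binom{|W|}{j}$ chambers, as many as there are functions $u_T$
with $|T|\le3$.

The vertex belonging to a triple $T$ is the circumcircle of $T$. The eight
chambers around it give the round sets $U_T\cup A$ with $A\subset T$. For a
linear combination of the $u_{T'}$ with $|T'|\le3$, the third difference
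over these eight sets is the coefficient of $u_T$. So a combination that
vanishes on all round sets has no cubic terms. Second differences at the
same vertices, and then first differences, show that it is zero.

Thus the $u_T$ with $|T|\le3$ form a basis of the functions on round sets,
and the cubic coefficients are as stated. The empty set and the singletons
are round, so $m$ has no constant or linear term. Finally, a round set stays
round under a small motion of $z$, and the number of round sets is fixed.
Therefore the family of round sets is locally constant, and so are the
$b_T$.
\end{proof}

\section{The disc potential}

\begin{say}\label{potential}
Let $dA$ be Lebesgue measure on $\CC$. For $|T|\ge2$ and $z\in\CC^T$ with
coordinates not all equal, put $R_T(y)=\max_{a\in T}|z_a-y|$ and
$$\varphi_T(z)=\frac1{2\pi}\int_\CC
\Bigl(\frac1{\max(1,|y|)^2}-\frac1{R_T(y)^2}\Bigr)\,dA(y).$$
The integrand is bounded and is $O(|y|^{-3})$, locally uniformly in $z$.
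So $\varphi_T$ is continuous. It depends only on the set $\{z_a\}$, without
multiplicities.

We claim that
\begin{equation}\label{homog}
\varphi_T(\lambda z+w)=\varphi_T(z)+\log|\lambda|
\qquad(\lambda\in\CC^*,\ w\in\CC).
\end{equation}
Indeed, $\int_{|y|<L}\max(1,|y|)^{-2}dA=\pi+2\pi\log L$, so
$$\varphi_T(z)=\frac12+\lim_{L\to\infty}
\Bigl(\log L-\frac1{2\pi}\int_{|y|<L}\frac{dA}{R_T^2}\Bigr).$$
Moving the center of the disc $|y|<L$ changes the integral by $O(1/L)$.
Replacing $z$ by $\lambda z$ amounts to replacing $L$ by $L/|\lambda|$ in
the integral. This proves \eqref{homog}. In particular,
$\varphi_{\{a,b\}}=\log|z_a-z_b|+\text{const}$.
\end{say}

\begin{defn}\label{def}
Write $dd^c=\frac i\pi\partial\bar\partial$. For $|T|\ge3$, \eqref{homog}
says that $\varphi_T$ is the weight of a continuous Hermitian metric on the
hyperplane bundle of $\PP_T$. We pull this metric back by $p_T$, and let
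$\Omega_{H_T}$ be its curvature current. For $D=\sum c_TH_T$ we put
$$\Omega_D=\sum c_T\,\Omega_{H_T}.$$
\end{defn}

This is a closed current in the class $D$. It has continuous local
potentials and is linear in $D$. Pullbacks and restrictions of such
currents are defined by pulling back and restricting the potentials.

\begin{say}
Give the space of circles, with center $y$ and radius $\rho$, the measure
$$d\nu=\rho^{-3}\,d\rho\,dA(y).$$
Let $U(y,\rho)=\{a\in W:|z_a-y|<\rho\}$, and let $\chi$ be the indicator
function of the set $\rho>\max(1,|y|)$. Put
$\varphi_m=\sum_{|T|\ge2}c_T\varphi_T$. Since
$\int_R^\infty\rho^{-3}d\rho=1/(2R^2)$ and $\sum c_T=m(W)$, we have
\begin{equation}\label{crofton}
\varphi_m(z)=-\frac1\pi\int\bigl(m(U(y,\rho))-m(W)\chi\bigr)\,d\nu ,
\end{equation}
and the integral converges absolutely. The terms with $|T|=2$ are
pluriharmonic where the points are distinct. So, in any local holomorphic
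choice of coordinates $z_a$ with $z_o=\infty$,
$$\Omega_{D(f)}=dd^c\varphi_m\qquad\text{on }\cM_N .$$
\end{say}

\begin{lem}\label{gradient}
Suppose that the $z_a$, $a\in T$, are distinct. Fix $c\in T$ and put
$\zeta_a=1/(z_a-z_c)$ for $a\ne c$. Then
$$\frac{\partial\varphi_T}{\partial z_c}
=-\frac1\pi\int_0^{2\pi}e^{-i\theta}
\Bigl(\min_{a\ne c}\re(\zeta_ae^{i\theta})\Bigr)_+d\theta ,$$
where $x_+=\max(x,0)$. Consequently every $\Omega_D$ has locally bounded
coefficients on $\cM_N$.
\end{lem}

\begin{proof}
The function $R_T(y)^{-2}$ is locally Lipschitz in $z$, with constant
$O((1+|y|)^{-3})$. For almost every $y$ the farthest point is unique. So we
may differentiate under the integral sign, and
$$\frac{\partial\varphi_T}{\partial z_c}
=\frac1{2\pi}\int\frac{\bar z_c-\bar y}{|z_c-y|^4}\,dA(y),$$
where the integral is over those $y$ for which $z_c$ is farthest.

Write $y=z_c+re^{i\theta}$ and $s=1/(2r)$. The inequality $|z_a-y|<r$ is
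equivalent to $s<\re(\zeta_ae^{i\theta})$. The integrand becomes
$-e^{-i\theta}r^{-2}\,dr\,d\theta$, and $r^{-2}|dr|=2|ds|$. This gives the
formula. Its right side is locally Lipschitz in $z$, so the second
derivatives of $\varphi_T$ are locally bounded.
\end{proof}

\section{Change of root, forgetful maps and the boundary}

\begin{say}
The measure $\nu$ is invariant under M\"obius transformations of the
Riemann sphere, the straight lines being a null set. This is clear for
affine maps and for conjugation. The inversion $x\mapsto1/\bar x$ acts on
circles by
$$(y,\rho)\mapsto(y/q,\ \rho/|q|),\qquad q=|y|^2-\rho^2 .$$
Its Jacobian has absolute value $|q|^{-3}$, so it preserves $\nu$ as well.
\end{say}

\begin{prop}\label{root}
The current $\Omega_D$ does not depend on the root.
\end{prop}

\begin{proof}
Let $D=D(f)$, and let $z$ be a configuration of distinct points of the
sphere. A circle $C$ that avoids the points splits $N$ in two, and we write
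$f(C)$ for the value of $f$ on either part. Choose a M\"obius coordinate
$t_a$ vanishing at $z_a$, for each $a\in N$, and put
$B_a(\delta)=\{|t_a|<\delta\}$. For small $\delta$, let $I(\delta)$ be the
integral of $f(C)\,d\nu$ over the circles that are contained in none of the
discs $B_a(\delta)$. We will see below that it is finite.

A circle in $B_a(\delta)$ contributes $f(a)$ if it surrounds $z_a$, and $0$
otherwise. Among the circles that surround $z_a$, those contained in
$B_a(\delta)$ but not in $B_a(\delta')$ have measure
$\pi\log(\delta/\delta')$. To see this, work in the coordinate $t_a$ and
substitute $y=\rho w$ with $|w|<1$. Therefore
$$J=I(\delta)+\pi\sum_{a\in N}f(a)\log\delta$$
is independent of $\delta$. Suppose $t_a$ is replaced by $t'_a$, where
$t_a'/t_a\to\lambda_a$ at $z_a$. Then $\{|t'_a|<\delta\}$ lies between two
discs $B_a(\delta(1\pm o(1))/|\lambda_a|)$. Letting $\delta\to0$, we find
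that $J$ changes by $\pi\sum f(a)\log|\lambda_a|$. If both systems of
coordinates vary holomorphically with $z$, this change is pluriharmonic.
Since $\nu$ is M\"obius invariant, it follows that $dd^cJ$ is a current on
$\cM_N$ that depends on $f$ alone.

Now take $z_o=\infty$, $t_o=1/x$, and $t_a=x-z_a$ for $a\in W$. Then
$$f(C)=m(U(y,\rho))+\sum_{a\in U(y,\rho)}f(a).$$
Let $E=\{\rho>|y|+1/\delta\}$ be the set of circles in $B_o(\delta)$ that
separate $\infty$ from the other points.

The first term vanishes on all the excluded circles outside $E$, and it
equals $m(W)\chi$ on $E$. By \eqref{crofton}, its contribution to
$I(\delta)$ is
$$-\pi\varphi_m(z)+m(W)\int_{E^c}\chi\,d\nu .$$
The last integral is finite and independent of $z$.

In the second term, $f(a)$ is multiplied by the measure of the circles that
surround $z_a$, are not contained in $B_a(\delta)$, and do not belong to
$E$. The set $E$ lies between the two sets
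$\{\rho>|y-z_a|+1/\delta\pm|z_a|\}$. The substitution $y-z_a=\rho w$ shows
that the measure is finite, and that it is independent of $z$ up to
$O(\delta)$.

Letting $\delta\to0$, we conclude that $J=-\pi\varphi_m+\text{const}$. So
$\Omega_D=-\frac1\pi dd^cJ$ on $\cM_N$, for every root. The local potentials
belonging to two roots thus differ by a continuous function that is
pluriharmonic off the boundary divisor. Such a function is pluriharmonic
everywhere.
\end{proof}

\begin{cor}\label{functor}
The assignment $D\mapsto\Omega_D$ commutes with relabeling and with
forgetful maps. If $\Delta_S=\Mb_{N'}\times\Mb_{N''}$ and
$D|_{\Delta_S}={\rm pr}_1^*D'+{\rm pr}_2^*D''$, then
$$\Omega_D|_{\Delta_S}={\rm pr}_1^*\Omega_{D'}+{\rm pr}_2^*\Omega_{D''}.$$
\end{cor}

\begin{proof}
Compatibility with relabeling follows from Proposition \ref{root}. For a
forgetful map, choose a root that is not forgotten. The composition of the
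forgetful map with $p_T$ is then again $p_T$.

For $\Delta_S$, choose $o\notin S$. Write $N'=S\cup\{\bullet\}$ and
$N''=(N\setminus S)\cup\{\bullet\}$, with roots $\bullet$ and $o$. It is
enough to treat $D=H_T$, and we use the description of $p_T$ in
\ref{kapranov}. If $T\subset S$, then $p_T$ restricts to the map $p_T$ of
the first factor. Otherwise, let $T''$ be the image of $T$ in $N''$, so
that $|T''|\ge2$. Then $p_T$ restricts to the map $p_{T''}$ of the second
factor, followed by the linear embedding that repeats the coordinate
$z_\bullet$. Here $p_{T''}$ is constant if $|T''|=2$. Since $\varphi_T$
ignores multiplicities, it pulls back to $\varphi_{T''}$.
\end{proof}

\section{The angle formula}

\begin{lem}\label{triangle}
Let $T=\{a,b,c\}$, and normalize $z_a=0$, $z_b=1$, $z_c=\tau$. Then
$$dd^c\varphi_T=\frac{|\im\tau|}{\pi^2|\tau|^2|\tau-1|^2}\,dA(\tau)=\eta_T .$$
\end{lem}

\begin{proof}
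We use the classical formula for the Steiner point. Take a convex polygon,
possibly a segment, with vertices $v_j$ and exterior angles $\epsilon_j$.
Put $h(\theta)=\max_j\re(v_je^{i\theta})$, and let $v(\theta)$ be the vertex
attaining the maximum. Then $v(\theta)=e^{-i\theta}(h-ih')$, and
integration by parts gives
$$\frac1\pi\int_0^{2\pi}e^{-i\theta}h(\theta)\,d\theta
=\frac1{2\pi}\sum_j\epsilon_jv_j .$$

By symmetry we may assume $\im\tau>0$. The angles at $z_a$ and $z_b$ are
$\alpha=\arg\tau$ and $\beta=\pi-\arg(\tau-1)$. In Lemma \ref{gradient} we
have $\zeta_a=-1/\tau$ and $\zeta_b=1/(1-\tau)$. The similarity
$x\mapsto\tau(\tau-1)x+\tau$ sends $0,\zeta_a,\zeta_b$ to $\tau,1,0$. So the
triangle $0,\zeta_a,\zeta_b$ has angle $\beta$ at $\zeta_a$ and angle
$\alpha$ at $\zeta_b$. Now
$$\min(x_1,x_2)_+=\max(0,x_1)+\max(0,x_2)-\max(0,x_1,x_2).$$
Applying the Steiner formula to two segments and one triangle, we obtain
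$$\frac{\partial\varphi_T}{\partial\tau}
=-\frac{\beta\zeta_a+\alpha\zeta_b}{2\pi}
=\frac1{2\pi}\Bigl(\frac\beta\tau+\frac\alpha{\tau-1}\Bigr).$$
Since $\partial(\arg\tau)/\partial\bar\tau=i/(2\bar\tau)$, this gives
$$\frac{\partial^2\varphi_T}{\partial\tau\,\partial\bar\tau}
=\frac{\im\tau}{2\pi|\tau|^2|\tau-1|^2}.$$
The first equality follows, because $\frac i\pi\,d\tau\wedge d\bar\tau
=\frac2\pi\,dA$. The second is the identity
$d\arg\tau\wedge d\arg(\tau-1)=|\tau|^{-2}|\tau-1|^{-2}\im\tau\,dA$.
\end{proof}

\begin{say}\label{hermitian}
A tangent vector to $\cM_N$ at $z$ is a velocity field $\xi\in\CC^W$,
modulo the fields that are complex affine functions of $z$. Write $\xi[T]$
for the second divided difference of $\xi$ at the three points of $T$. In
the normalization above, $\xi[T]=\dot\tau/(\tau(\tau-1))$. So the Hermitian
form of $\eta_T$ is
\begin{equation}\label{herm}
\xi\longmapsto\frac2{\pi^2}\,\Area(T)\,|\xi[T]|^2 .
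\end{equation}
This expression is invariant under affine changes of the coordinate, and
therefore holds without normalization.
\end{say}

\begin{prop}\label{formula}
On the generic configurations,
$\Omega_{D(f)}=\sum_{|T|=3}\partial_Tf(U_T)\,\eta_T$.
\end{prop}

\begin{proof}
The integral \eqref{crofton} involves only the values of $m$ on round sets,
and $W$ is one of them. So, near a generic configuration, Lemma \ref{cubic}
gives $\varphi_m=\sum_{|T|=2,3}b_T\varphi_T$ with constant $b_T$. The terms
with $|T|=2$ are pluriharmonic. Apply Lemma \ref{triangle} to the others.
\end{proof}

The eight sets $U_T\cup A$ with $A\subset T$ are round, so the proposition
implies property (4) of Theorem \ref{main1}. Together with Lemma
\ref{gradient} and Corollary \ref{functor}, this proves the existence part
of that theorem.

\section{Uniqueness}

\begin{say}
Let $\Omega'$ be as in the last part of Theorem \ref{main1}. Let $\eta'$
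and $\eta$ be the forms that $\Omega'$ and $\Omega$ attach to the class of a
point of $\Mb_{0,4}$. Both are invariant under permutations of the four
labels. By Lemma \ref{triangle}, we can write $\eta'=g\eta$ with $g$ a
measurable function, invariant under these permutations.

Let $z$ be generic. For $T\subset W$ with $|T|\ge2$, let $\tilde u_T$ be the
split function that equals $u_T$ on subsets of $W$. By Lemma \ref{cubic},
the split function
$$f-\sum_{a\in W}f(a)f_{ao}-\sum_{|T|=2,3}b_T\tilde u_T$$
vanishes on all round sets. Its class is $D(f)-\sum_{|T|=3}b_TH_T$. So
properties (1), (2) and (4) give, near $z$,
\begin{equation}\label{other}
\Omega'_{D(f)}=\sum_{|T|=3}b_T\,(g\circ p_T)\,\eta_T .
\end{equation}
The generic configurations have full measure. Hence the following lemma
completes the proof of Theorem \ref{main1}.
\end{say}

\begin{lem}
We have $g=1$ almost everywhere.
\end{lem}

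\begin{proof}
Take $|N|=5$. Let $q\colon\Mb_N\to\Mb_W$ forget the root, and let $D(f)$ be
the pullback of the class of a point. Near a generic $z$, property (2),
Proposition \ref{formula} and \eqref{other} give
$$q^*\eta=\sum_Tb_T\,\eta_T,\qquad
(g\circ q)\,q^*\eta=\sum_Tb_T\,(g\circ p_T)\,\eta_T .$$
Here $T$ runs over the four triples in $W$.

A tangent vector at $z$ can be written uniquely as $\xi_a=uz_a^2+vz_a^3$.
For $T=W\setminus\{a\}$ we have
$$\xi[T]=u+w_av,\qquad w_a=\sum_{b\in W}z_b-z_a .$$
The four points $w_a$ are the images of the $z_a$ under a point reflection.
So they lie on no circle and on no line, and the four vectors
$(1,w_a,\bar w_a,|w_a|^2)$ are linearly independent. By \eqref{herm}, the
four forms $\eta_T$ are linearly independent at $z$. Comparing the two
relations, we get $b_T\,(g\circ p_T-g\circ q)=0$ almost everywhere near
$z$, for every $T$.

Some $b_T$ is nonzero, because $q^*\eta\ne0$. The field $z^2$ generates
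M\"obius transformations, so $dq$ is a nonzero multiple of $v$. As $dp_T$ is
a nonzero multiple of $u+w_av$, the maps $p_T$ and $q$ are local
coordinates. A function of the first coordinate that equals a function of
the second is constant. Therefore $g$ is constant almost everywhere near
$q(z)$.

Any four points that are not on a circle are part of a generic
configuration of five. So $g$ is constant on each of the two half planes of
nonreal cross-ratios. A transposition of the labels exchanges the half
planes, and hence $g$ is constant. The angles of a triangle range over a
region of area $\pi^2/2$, so $\int\eta=1=\int\eta'$. Thus $g=1$.
\end{proof}

\section{The K\"ahler cone and the Weil--Petersson class}

\begin{prop}\label{positive}
If $D=D(f)\in\cK_o$, then $\Omega_D\ge0$ on $\Mb_N$, and $D$ is nef. If in
addition $\partial_Tf(\emptyset)>0$ for all triples $T\subset W$, then
$\Omega_D$ is positive definite at every generic configuration.
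\end{prop}

\begin{proof}
By Lemma \ref{gradient} and Proposition \ref{formula}, $\Omega_D\ge0$ on
$\cM_N$. The local potentials are continuous, and they are plurisubharmonic
off a divisor. So they are plurisubharmonic. Restricting them to any curve
shows that $D$ is nef.

The triples with $U_T=\emptyset$ are the triangles of the Delaunay
triangulation of the convex hull of the points $z_a$, $a\in W$. Suppose
that $\xi$ is a null vector. By \eqref{herm}, $\xi$ agrees with a complex
affine function on the vertices of each of these triangles. Two triangles
with a common edge give the same affine function. Any two triangles are
joined by a chain of adjacent ones, and every point is a vertex. So $\xi$
is affine on $W$, and it is zero as a tangent vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The third differences of $u_T$ are $0$ or $1$. So the polyhedral cone
$\cK_o$ contains the basis $\{H_T\}$, and $\cK$ is polyhedral of full
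dimension. By Propositions \ref{root} and \ref{positive}, every $D\in\cK$
is nef and has $\Omega_D\ge0$. The interior of $\cK$ therefore lies in the
K\"ahler cone.

By Wolpert \cite{Wo}, the Weil--Petersson class is a positive multiple of
$$\kappa=\sum_a\psi_a-\sum\Delta_S .$$
This is the class $D(f)$ for which $f=1$ on all proper nonempty subsets. For
this function, $\partial_Tf(\emptyset)=1$, and $\partial_Tf(U)=0$ when
$U\ne\emptyset$. Hence $\kappa\in\cK_o$, and
$$\Omega_\kappa=\sum_{T\ \text{Delaunay}}\eta_T$$
is positive definite on the generic configurations. If $D$ is in the
interior of $\cK$, then $D-\epsilon\kappa\in\cK$ for some $\epsilon>0$. So
$\Omega_D\ge\epsilon\,\Omega_\kappa$.

Finally, $\Mb_{0,5}$ is the del Pezzo surface of degree five. Its nef cone
is generated by its five conic classes and the five classes $\psi_a$. Each
of these equals $H_T$ for a suitable root and a suitable $T$.
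\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is Proposition \ref{formula}. In the second, we may
assume by linearity that each $D_j$ is one of the classes $H_T$. The
currents $\Omega_{D_j}$ are then positive, with continuous potentials. By
the theory of Bedford and Taylor \cite{BT}, the wedge product of such
currents is a positive measure that gives no mass to a divisor. Its total
mass is the intersection number of their classes. On $\cM_N$ the potentials
have locally bounded second derivatives, so the measure is there the
pointwise wedge product of the forms.
\end{proof}

The next example shows a limit of the construction.

\begin{exmp}\label{hexagon}
Let $n=6$ and $m(S)=(|S|-3)_+$. Up to a positive factor, the corresponding
class $D$ is pulled back from the polarization of the space of equilateral
hexagons. So it is nef. The third difference $\partial_Tm(U)$ is $0$, $1$ or
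$-1$ according as $|U|$ is $0$, $1$ or $2$.

Take a generic configuration close to the fifth roots of unity, and let
$\xi_a=z_a^3$, so that $\xi[T]=\sum_{a\in T}z_a$. Five of the ten triangles
have consecutive vertices. At the regular pentagon, let $P$ be the value of
\eqref{herm} on one of these, and $Q$ its value on one of the other five.
With $\gamma=(1+\sqrt5)/2$, the ratio of the areas is $\gamma$ and the ratio
of the numbers $|\xi[T]|^2$ is $\gamma^{-4}$. Thus $Q=\gamma^{-3}P$.

The triples with $|U_T|=0$ form the Delaunay triangulation of the pentagon,
and those with $|U_T|=2$ form its farthest point triangulation. Every
triangulation has two triangles of the first kind and one of the second.
So the value of $\Omega_D$ on $\xi$ is close to
$$(5P+5Q)-(2P+Q)-2(2P+Q)=2Q-P<0 .$$
\end{exmp}

\begin{prob}
For $n\ge6$, determine the cone of classes $D$ with $\Omega_D\ge0$. Does it
contain a class that is not an effective sum of boundary divisors, such as
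Pixton's nef class on $\Mb_{0,12}$ \cite{Pi}?
\end{prob}

\end{document}
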